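\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\de{\partial}
\newcommand\TT{\mathbb T}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\fM{\mathfrak M}
\newcommand\fB{\mathfrak B}
\newcommand\sfH{\mathsf H}
\newcommand\la{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The threshold of rotating stratified Couette flow]{The sharp stability threshold of three-dimensional Couette flow with rotation and vertical stratification}
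\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76D05, 76E05, 76U60}

\begin{abstract}
We consider horizontal Couette flow in the $3d$ Boussinesq equations with Coriolis force and stable vertical stratification. Let $\nu$ be the viscosity, $N$ the buoyancy frequency and $\alpha$ the epicyclic frequency. For $\alpha/2<N<2\alpha$ and $N\neq\alpha$, we prove that Sobolev perturbations of size $\nu^{1/2}$, up to a logarithm, stay uniformly bounded and undergo inviscid damping and enhanced dissipation. The best exponent known before was $2/3$. Conversely, for every $N\neq\alpha$ we construct perturbations of size $C\nu^{1/2}$ whose Sobolev norms grow by any prescribed factor. In the above range the threshold exponent is therefore exactly $1/2$. Both bounds are set by the scattering of inertia-gravity waves on geostrophic jets, which is limited by dispersion.
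\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A rotating and stratified viscous fluid is described by the Boussinesq system
\begin{equation}\label{eq:BC}
\begin{cases}
\de_tv+v\cdot\nabla v+\beta\vec e_3\times v+\nabla P=\nu\Delta v+\mathsf T\vec e_3,\qquad \nabla\cdot v=0,\\
\de_t\mathsf T+v\cdot\nabla\mathsf T=\nu\Delta\mathsf T.
\end{cases}
\end{equation}
Here $v$ is the velocity, $\mathsf T$ the buoyancy, $\beta\in\RR$ the Coriolis parameter, and $0<\nu<1$ is both the viscosity and the diffusivity. For $N>0$, the horizontal shear $v^s=(y,0,0)$ with $\mathsf T^s=N^2z$ is a steady state. It is the usual local model for a sheared current in the ocean and for a stratified accretion disc. Setting $v=v^s+u$ and $\mathsf T=\mathsf T^s+N\theta$, we obtain
\begin{equation}\label{eq:pert}
\begin{cases}
\de_tu+y\de_xu+u^2\vec e_1+\beta\vec e_3\times u-N\theta\vec e_3+\nabla p-\nu\Delta u=-u\cdot\nabla u,\qquad\nabla\cdot u=0,\\
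\de_t\theta+y\de_x\theta+Nu^3-\nu\Delta\theta=-u\cdot\nabla\theta,
\end{cases}
\end{equation}
which we pose on $\TT\times\RR\times\TT$. The $x$-average of a function $f$ is its \emph{zero mode}, and the remainder $f_{\neq}$ is its \emph{nonzero mode}. Sobolev norms are measured along the shear, so we put
\[
V(t,x,y,z)=(U,\Theta)(t,x,y,z):=(u,\theta)(t,x+ty,y,z),\qquad \nabla_L:=(\de_x,\de_y-t\de_x,\de_z).
\]
Throughout we assume that the Bradshaw--Richardson number is positive, and write
\[
B:=\beta(\beta-1)>0,\qquad \alpha:=\sqrt B .
\]

We begin with the linearized problem.

\begin{theorem}[Linear dynamics]\label{thm:lin}
Let $B>0$, $N>0$ and $s\ge0$. Solutions of the linearization of \eqref{eq:pert} satisfy $\norm{V(t)}_{H^s}\lesssim\norm{V(0)}_{H^{s+1}}$ and
\[
\jb t\norm{(u^1,u^2)_{\neq}(t)}_{L^2}+\norm{(u^3,\theta)_{\neq}(t)}_{L^2}\lesssim\e^{-\frac1{12}\nu t^3}\norm{V(0)}_{H^2}.
\]
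The zero mode is the sum of a geostrophic part, which solves the heat equation, and of two damped waves. At the wave vector $(\eta,l)\in\RR\times\ZZ$ these have frequencies $\pm\big((N^2\eta^2+Bl^2)/(\eta^2+l^2)\big)^{1/2}$.
\end{theorem}

Estimates of this type appear in \cite{HLSWX,Y}. We include a short proof because we need the energy functional behind it. The waves are dispersive exactly when $N\ne\alpha$. Their frequencies lie between $N$ and $\alpha$, so no three of them can resonate if these two numbers differ by less than a factor of two. Our main result concerns this range.

\begin{theorem}[Nonlinear stability]\label{thm:main}
There are absolute constants $s_0,p_0$ with the following property. Let $B>0$, $s\geq s_0$ and
\begin{equation}\label{eq:window}
\alpha/2<N<2\alpha,\qquad N\neq\alpha .
\end{equation}
Then there exist $c,C>0$, depending only on $\beta,N,s$, such that for $0<\nu<1$ and divergence-free data with
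\begin{equation}\label{eq:small}
\norm{(u,\theta)(0)}_{H^{s+1}}=:\eps\le c\,\nu^{\frac12}(1+|\log\nu|)^{-p_0},
\end{equation}
the solution of \eqref{eq:pert} is global and satisfies:
\begin{enumerate}
\item Uniform bounds:
\begin{equation}\label{eq:unif}
\norm V_{L^\infty_tH^s}+\nu^{\frac16}\norm{V_{\neq}}_{L^2_tH^s}+\nu^{\frac12}\norm{\nabla_LV}_{L^2_tH^s}\le C\eps .
\end{equation}
\item Inviscid damping and enhanced dissipation:
\begin{equation}\label{eq:decay}
\jb t\norm{(u^1,u^2)_{\neq}(t)}_{L^2}+\norm{(u^3,\theta)_{\neq}(t)}_{L^2}\le C\eps\,\e^{-\frac18\nu^{1/3}t}.
\end{equation}
\end{enumerate}
\end{theorem}

The exponent in \eqref{eq:small} cannot be lowered, however smooth the data are.

\begin{theorem}[Norm inflation]\label{thm:infl}
Let $B>0$, $N>0$ and $N\neq\alpha$. For all $s,J\geq1$ there exist $C_J,\eps_J>0$, independent of $\nu$, such that the following holds. Whenever $C_J\nu^{\frac12}\le\eps\le\eps_J$, there is a smooth $x$-independent solution of \eqref{eq:pert} with
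\[
\norm{(u,\theta)(0)}_{H^s}\le\eps,\qquad \sup_{t\ge0}\norm{\de_z(u,\theta)(t)}_{L^2}\ge J\eps .
\]
\end{theorem}

\begin{remark}
Some comments on the scope of these results:
\begin{enumerate}
\item Under \eqref{eq:window}, the Sobolev threshold exponent is exactly $1/2$. Here stability means the $\nu$-uniform bound \eqref{eq:unif}, which is also the conclusion in \cite{CDW2,HLSX,HLSWX}. The solutions in Theorem \ref{thm:infl} remain smooth, and we make no claim about a transition to turbulence.
\item The data need no localization and no condition on their means, and $B$ may be arbitrarily small. For Keplerian rotation, $\beta=4/3$, condition \eqref{eq:window} reads $1/3<N<4/3$ and $N\neq2/3$.
\item We do not determine the threshold outside \eqref{eq:window}. For $B>1/4$ and $N\neq\alpha$ its exponent lies in $[1/2,2/3]$, by Theorem \ref{thm:infl} and \cite{HLSWX}. We have not tried to optimize $s_0$ or $p_0$.
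\end{enumerate}
\end{remark}

\subsubsection*{Context}
For $3d$ Couette flow in the Navier--Stokes equations, stability holds for Sobolev data of size $\nu^{3/2}$ \cite{BGM} and in fact of size $\nu$ \cite{WZ}. Coti Zelati, Del Zotto and Widmayer found a way past the size $\nu$ when a restoring force is present. In good unknowns the linear coupling is oscillatory, so mixing can be used for the nonzero modes and dispersion for the zero modes. They obtained the exponent $11/12$ for stratification along the shear gradient \cite{CDW1}, and $8/9$ for rotation without stratification \cite{CDW2}. The latter was improved to $5/6$ in \cite{LSWWZ}. This division of labour between mixing and dispersion is the starting point of the present paper.

\subsubsection*{Rotation together with vertical stratification}
The new feature of \eqref{eq:pert} is the geostrophic mode, which carries the potential vorticity and does not disperse. For $B>1/4$ and $N\neq\alpha$, Huang, Luo, Sun and Xu \cite{HLSX} proved stability with exponent $14/15$ for localized data with vanishing means. Huang, Luo, Sun, Wu and Xu \cite{HLSWX} then reached the size $\nu^{2/3}(1+|\log\nu|)^{-1-a_0}$, $a_0>0$, for general data in $H^5$. Their result needs less regularity than ours and is not restricted to \eqref{eq:window}. The non-rotating case is studied by Yao \cite{Y}. We are not aware of an earlier lower bound for the threshold exponent of \eqref{eq:pert}.

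\subsubsection*{Borrowed ideas}
Linearized potential vorticity is used as an unknown in \cite{Y}. Cross terms in the energy of sheared waves come from \cite{BCD,CDW1}, and the weight that yields enhanced dissipation from \cite{BGM}. Two facts about zero modes are already used in \cite{HLSWX}, together with a cubic correction of the energy: the scattering coefficient vanishes for parallel wave vectors, and for opposite vertical wave numbers the phase divides the difference of the energy weights. For the fluid at rest, the absence of wave triads \cite{BMN,SW}, the absence of resonant forcing of the geostrophic mode by waves \cite{Ba,EM}, and scattering along cones of constant frequency \cite{KSV} are well known. We also use normal forms \cite{Sh}, modulation estimates in the spirit of \cite{Bo}, and weakly nonlinear geometric optics \cite{JMR}. Our contribution on the side of stability is to exploit oscillation also in the sheared modes, through a family of artificially damped energies.

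\subsection{Structure of the equations and choice of unknowns}\label{sec:unknowns}
From now on $V$ also denotes its Fourier transform, a function of $\xi=(k,\eta,l)\in\ZZ\times\RR\times\ZZ$. Let
\[
\zeta=\eta-kt,\quad \kappa=|k,\zeta|,\quad K=|k,\zeta,l|,\quad \lambda=\frac{|k|}{\kappa},\quad r=\frac{|l|}K,\quad \omega=\big(N^2+(B-N^2)r^2\big)^{\frac12}.
\]
Thus $\omega_-\le\omega\le\omega_+$, where $\omega_-=\min(N,\alpha)$ and $\omega_+=\max(N,\alpha)$. Let $\rho=|k,l|$ if $(k,l)\neq0$, and $\rho=|\eta|/\jb\eta$ otherwise. In both cases
\[
\varpi:=\rho/K\approx\jb{k,l}/\jb K .
\]
With $\gamma=\beta-1$ and the vertical vorticity $\Omega=i(kU^2-\zeta U^1)$, define
\begin{equation}\label{eq:abq}
a=\frac K\kappa U^3,\qquad b=\frac1{\omega K}\Big(\frac{i\beta l}\kappa\Omega+N\kappa\Theta\Big),\qquad q=\Omega+\frac{i\gamma l}N\Theta .
\end{equation}
Our unknown is $Z=(Z^+,Z^-,Z^0)$, where
\[
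Z^\pm=(a\mp ib)/\sqrt2,\qquad Z^0=q/\rho .
\]
We call $Z^\pm$ the waves and $Z^0$ the geostrophic mode. For divergence-free $U$, the inverse of \eqref{eq:abq} is
\begin{equation}\label{eq:inv}
\begin{aligned}
U^1&=-\frac{kl}{\kappa K}a+\frac{\gamma\zeta l}{\omega\kappa K}b+\frac{iN^2\zeta}{\omega^2K^2}q,&\qquad U^3&=\frac\kappa Ka,\\
U^2&=-\frac{\zeta l}{\kappa K}a-\frac{\gamma kl}{\omega\kappa K}b-\frac{iN^2k}{\omega^2K^2}q,&\Theta&=\frac{N\kappa}{\omega K}b-\frac{i\beta Nl}{\omega^2K^2}q .
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{eq:VZ}
|V|\lesssim|Z|\lesssim\jb K|V|,\qquad |U^1|+|U^2|\lesssim\varpi|Z| .
\end{equation}
The system \eqref{eq:pert} takes the form
\begin{equation}\label{eq:Z}
(\de_t+\nu K^2)Z=\cL(t,\xi)Z+\cN ,
\end{equation}
where $\cL$ is a $3\times3$ matrix and $\cN$ lists the $Z$-coordinates of the Leray projection of $-U\cdot\nabla_LV$.

\subsection{Bootstrap for Theorem \ref{thm:main}}\label{sec:boot}
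Let $L=1+|\log\nu|$. For $k=0$ put $w=\jb\xi^s$ and $d=\nu K^2$. For $k\neq0$ put
\begin{equation}\label{eq:w}
w=\jb\xi^s\exp\Big(\tfrac18\nu^{\frac13}t-\int_0^t\mathfrak g\,\dd t'\Big),\qquad d=\nu K^2+\nu^{\frac13}+\frac\lambda L,
\end{equation}
where
\[
\mathfrak g=\frac{\nu^{1/3}}{1+\nu^{2/3}(t-\eta/k)^2}+\frac\lambda L\mathbf 1_{\{\lambda\ge\nu^{1/3}\}}+C_0h,\qquad h=\frac{k^2}{\kappa^2}+\frac{|k|\rho}{K^2},
\]
and $C_0$ is the constant in Proposition \ref{prop:lin}. Since $\lambda=\jb{t-\eta/k}^{-1}$, we have $\int_\RR h\,\dd t= 2\pi$ and $\int_\RR\mathfrak g\,\dd t\lesssim1$. Also $h\le2\lambda$.

To measure how far $Z$ is from a free wave, we solve \eqref{eq:Z} with an additional damping. Let $\fM=\{2^{-n}:n\ge0,\ 2^{-n}\ge\nu/2\}$. For $M\in\{0\}\cup\fM$, define $Z_M$ by
\begin{equation}\label{eq:ZM}
(\de_t+\nu K^2+M)Z_M=\cL Z_M+\cN,\qquad Z_M(0)=Z(0),
\end{equation}
with the same $\cN$ as in \eqref{eq:Z}. Thus $Z_M=Z$ for $M=0$. We allow a loss for zero-mode waves with nearly horizontal wave vectors. With $R=\jb\xi/\jb l$, set
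\begin{equation}\label{eq:loss}
\varrho^\mu_M(\xi)=1+\min\big(M^{-\frac12}\jb\xi^{-1},R^{\frac12}\big)\qquad\text{if }k=0,\ \mu=\pm,\ M>0,
\end{equation}
and $\varrho^\mu_M=1$ in all other cases. It acts componentwise and is non-increasing in $M\in\fM$. Finally let
\[
\norm f_{X_M}^2=\sup_{[0,T]}\norm f_{L^2_\xi}^2+\int_0^T\norm{(d+M)^{\frac12}f}_{L^2_\xi}^2\dd t,\qquad
\cE(T)=\max_{M\in\{0\}\cup\fM}\norm{w\varrho_M^{-1}Z_M}_{X_M}.
\]

\begin{theorem}[Bootstrap]\label{thm:boot}
Assume \eqref{eq:window} and $s\ge s_0$. Every solution $V\in C([0,T];H^{s+1})$ with $\norm{V(0)}_{H^{s+1}}=\eps$ satisfies
\[
\cE(T)^2\lesssim\eps^2+\nu^{-\frac12}L^{p_0}\cE(T)^3 .
\]
\end{theorem}

Theorem \ref{thm:main} follows. Indeed, standard local theory gives a unique solution in $C_tH^{s+1}$ that continues as long as its $H^s$ norm is bounded. The function $\cE$ is continuous and $\cE(0)\lesssim\eps$. Under \eqref{eq:small} we therefore get $\cE\lesssim\eps$ for all times. Then \eqref{eq:unif} and \eqref{eq:decay} follow from \eqref{eq:VZ} and the bound
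\begin{equation}\label{eq:damp}
\varpi\lesssim\jb\xi/\jb t\qquad(k\neq0),
\end{equation}
which holds because $|kt|\le|\eta|+|\zeta|$.

\subsubsection*{Overview of the proof of Theorem \ref{thm:boot}}
The quadratic terms lose one derivative, and dissipation recovers it at the price $\nu^{-1/2}$. We have to show that the time integration costs nothing further. This is immediate for terms containing a factor $\lambda$, so that the nonlinearity becomes essentially two-dimensional. Non-resonant terms are integrated by parts in time, as is the forcing of $Z^0$ by two waves (Section \ref{sec:nonres}). What remains is the scattering of a wave on the geostrophic mode. When a nonzero mode takes part, the shear detunes this resonance (Section \ref{sec:neq}). Among zero modes it is a true resonance, and we use that the wave moves in $y$ while the geostrophic mode does not (Section \ref{sec:zero}).

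\subsection{Additional notation}
We write $\jb\cdot=(1+|\cdot|^2)^{1/2}$. Integrals in $\xi$ include the sums over $k$ and $l$, and the Fourier transform is normalized so that products become convolutions. Constants in $\lesssim$ and $\approx$ may depend on $\beta,N,s$, but never on $\nu$, $T$ or $M$. The branches are labelled by $\mu\in\{+,-,0\}$, identified with $\{1,-1,0\}$.

\section{Linear analysis}\label{sec:lin}

\begin{proposition}\label{prop:lin}
Let $B>0$ and $N>0$.
\begin{enumerate}
\item We have $(\cL Z)^\mu=i\mu\omega Z^\mu+O(\lambda|Z|)$. In particular $\cL$ is diagonal for $k=0$.
\item There is a Hermitian form $\sfH=\sfH(t,\xi)$ with $\sfH(Z)\approx|Z|^2$ and $\sfH(Z)=|Z|^2+O(\lambda|Z|^2)$ such that solutions of $\de_tZ=\cL Z$ satisfy $|\de_t\sfH(Z)|\le C_0h\,\sfH(Z)$. Here $h=0$ for $k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The linear pressure is $K^{-2}(2ikU^2-\beta\Omega-iNl\Theta)$, and $U^2=-\kappa^{-2}(l\zeta U^3+ik\Omega)$ by incompressibility. Without viscosity, the linearized equations therefore give
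\[
\de_t\Omega=i\gamma lU^3,\qquad\de_t\Theta=-NU^3,\qquad
\de_t\Big(\frac{K^2}{\kappa^2}U^3\Big)=\frac{i\beta l}{\kappa^2}\Omega+N\Theta-\frac{2ik^2l}{\kappa^4}\Omega .
\]
Hence $\de_tq=0$. We differentiate the identity $\omega Kb/\kappa=i\beta l\Omega/\kappa^2+N\Theta$ and use
\[
\Omega=\frac{N^2\kappa^2}{\omega^2K^2}q-\frac{i\gamma l\kappa}{\omega K}b .
\]
With $\sigma=k\zeta l^2/(\kappa^2K^2)$, this yields
\[
\de_ta=-\sigma a+\omega b-\frac{2ik^2l}{\kappa^3K}\Omega,\qquad
\de_tb=\sigma b-\omega a+\frac{\de_t\omega}\omega b+\frac{2i\beta N^2kl\zeta}{\omega^3\kappa K^3}q .
\]
We have $|\Omega|\lesssim\kappa|Z|$, $|q|\le\rho|Z|$ and $|\de_t\omega|\lesssim|k|\rho/K^2$. Consequently
\[
\de_ta=-\sigma a+\omega b+O(h|Z|),\qquad\de_tb=\sigma b-\omega a+O(h|Z|).
\]
Since $|\sigma|\le\lambda$, this proves (1).

Let $\tilde\sigma$ be $\sigma$ truncated to $[-\omega_-/2,\omega_-/2]$. Then $|\sigma-\tilde\sigma|\lesssim\sigma^2\le h$. From $\sigma=k\zeta(\kappa^{-2}-K^{-2})$ we also get $|\de_t\tilde\sigma|\lesssim h$. Define
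\[
\sfH(Z)=|a|^2+|b|^2+|Z^0|^2-\frac{2\tilde\sigma}\omega\re(a\bar b).
\]
This form is comparable to $|Z|^2$, and
\[
\de_t\sfH=2(\sigma-\tilde\sigma)(|b|^2-|a|^2)-2\,\de_t(\tilde\sigma/\omega)\re(a\bar b)+O(h|Z|^2)=O(h|Z|^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Gr\"onwall's inequality gives $|Z(t)|\approx\exp(-\nu\int_0^tK^2)|Z(0)|$, and $\int_0^tK^2\ge k^2t^3/12$. The estimates follow from \eqref{eq:VZ} and \eqref{eq:damp}. The description of the zero mode is part (1) of Proposition \ref{prop:lin}.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlin}

In this section we prove Theorem \ref{thm:boot}. We assume \eqref{eq:window} and abbreviate $\cE=\cE(T)$.

\subsection{Preliminaries}\label{sec:prelim}
The nonlinearity has the form
\[
\cN^{\mu_3}(\xi_3)=\sum_{\mu_1,\mu_2}\int_{\xi_1+\xi_2=\xi_3}m\,Z^{\mu_1}(\xi_1)Z^{\mu_2}(\xi_2)\,\dd\xi_1,\qquad m=m^{\mu_1\mu_2\mu_3}(t,\xi_1,\xi_2),
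\]
where the index $1$ refers to the advecting velocity. A subscript $j\in\{1,2,3\}$ means evaluation at $\xi_j$. Fix $M\in\{0\}\cup\fM$ and put
\begin{gather*}
\Lambda=\min(\jb{\xi_1},\jb{\xi_2}),\qquad K_+=\max_jK_j,\qquad\lambda_+=\max_j\lambda_j,\qquad D^2=d_1+d_2+d_3+M,\\
\Phi=\mu_1\omega_1+\mu_2\omega_2-\mu_3\omega_3,\qquad\vartheta=\varrho^{\mu_3}_M(\xi_3),\qquad\cW=\frac{w_3}{w_1w_2}.
\end{gather*}
If all $k_j$ and $l_j$ vanish then $m=0$, so we may assume $K_+\ge1$. If $k_3\neq0$, then $k_1$ or $k_2$ is nonzero. Hence $\cW\lesssim\Lambda^{-s}$.

We write $X\la Y$ if $X\lesssim(\Lambda L)^cY$ for an absolute constant $c$. Powers of $\Lambda$ will be absorbed by $\cW$, which fixes $s_0$, and powers of $L$ fix $p_0$. From \eqref{eq:w} we get
\begin{equation}\label{eq:D}
\lambda_+\la D^2,\qquad\lambda_+\la D,\qquad|k_j|\la K_+D,\qquad|\de_t\log\cW|\la D^2,\qquad|\de_tD^2|\lesssim\lambda_+D^2 .
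\end{equation}

For a symbol $m$, define
\[
\cT[m]=\int_0^T\!\!\iint\frac{m\,\cW}\vartheta\,f_1(\xi_1)f_2(\xi_2)\overline{f_3(\xi_3)}\,\dd\xi_1\dd\xi_2\dd t,
\]
where $f_1=wZ^{\mu_1}$, $f_2=wZ^{\mu_2}$ and $f_3=w(\varrho_M^{\mu_3})^{-1}Z_M^{\mu_3}$. We say that $m$ is \emph{admissible} if $|\re\cT[m]|\lesssim\nu^{-1/2}L^c\cE^3$ for an absolute constant $c$. All our bounds hold equally with $T$ replaced by a smaller time.

For $k\ne0$, the sum of $\nu K^2$ and the first term of $\mathfrak g$ is at least $\nu^{1/3}/2$. Therefore $\nu K^2+\mathfrak g-C_0h-\frac18\nu^{1/3}\gtrsim d$. We differentiate $\int w^2\sfH(\varrho_M^{-1}Z_M)\dd\xi$ in time, using \eqref{eq:ZM} and Proposition \ref{prop:lin}. Note that $\varrho_M$ commutes with $\cL$, since $\varrho_M=1$ unless $k=0$. We obtain
\begin{equation}\label{eq:energy}
\norm{w\varrho_M^{-1}Z_M}_{X_M}^2\lesssim\eps^2+\sup\sum_{\mu_1,\mu_2,\mu_3}\big|\re\cT[m+\tilde m]\big| ,
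\end{equation}
where the supremum is over final times in $[0,T]$. The symbols $\tilde m$ come from the off-diagonal part of $\sfH$ and are bounded by $C\lambda_3\max_{\mu}|m^{\mu_1\mu_2\mu}|$. It thus suffices to show that all symbols in \eqref{eq:energy} are admissible.

The auxiliary functions $Z_{M'}$ split each $f_j$ into a nearly free wave and a remainder that is small in $L^2_t$.

\begin{lemma}\label{lem:split}
Let $M'\in\fM$ with $M'\ge M$. Write $w\varrho_M^{-1}Z_M=f^\flat+f^\sharp$, where $f^\sharp=w\varrho_M^{-1}Z_{M'}$. Then
\[
\norm{f^\flat}_{X_M}+\norm{f^\sharp}_{X_M}+M'^{\frac12}\norm{\varrho_M\varrho_{M'}^{-1}f^\sharp}_{L^2_tL^2}\lesssim\cE,
\]
and
\begin{equation}\label{eq:flat}
(\de_t-i\mu\omega)f^{\flat,\mu}=(M'-M)f^{\sharp,\mu}+O\big(L(d+M)|f^\flat|\big).
\end{equation}
For $k=0$ the last term equals $-(\nu K^2+M)f^{\flat,\mu}$.
\end{lemma}

\begin{proof}
Subtracting the two equations \eqref{eq:ZM} gives \eqref{eq:flat}. The $L^2_tL^2$ bound is part of the definition of $\cE$. So are the $X_M$ bounds wherever $\varrho_{M'}\le\varrho_M$. This leaves $M=0$, $k=0$, $\mu=\pm$. In that case
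\[
f^{\flat,\mu}(t)=M'\int_0^t\e^{(i\mu\omega-\nu K^2-M')(t-t')}\,wZ^\mu(t')\,\dd t',
\]
and Minkowski's inequality gives $\norm{f^{\flat,\mu}}_{X_0}\lesssim\norm{wZ}_{X_0}$.
\end{proof}

For $M'\in\fM$ with $M'\geq M$, the loss in this splitting is
\[
\varrho_*=\max\big(\varrho^{\mu_1}_{M'}(\xi_1),\ \varrho^{\mu_2}_{M'}(\xi_2),\ \varrho^{\mu_3}_{M'}(\xi_3)/\vartheta\big)\ge1 .
\]

\begin{lemma}\label{lem:crit}
A symbol $m$ is admissible in each of the following cases.
\begin{enumerate}
\item[(a)] $|m|\la\vartheta K_+D$.
\item[(b)] $m=\Phi n$, where $n$ is Lipschitz in $t$ and, for some $M'\in\fM$ with $M'\ge M$, is supported in $\{|\Phi|+D^2\lesssim M'\}$ and satisfies
\[
\varrho_*|n|\la\vartheta K_+M'^{-\frac12},\qquad|\de_tn|\la\vartheta K_+D .
\]
\item[(c)] $m$ is independent of time, is supported in $\{k_1=k_2=0\}$, and satisfies
\[
\varrho_*|m|\la\vartheta K_+(|\Phi|+D^2)^{\frac12}.
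\]
Here $\varrho_*$ is taken at the largest $M'\in\fM$ with $M'\le|\Phi|+D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\jb\xi^{-2}\in L^2$, Young's inequality gives $\iint\Lambda^{-2}|F_1F_2F_3|\lesssim\prod_j\norm{F_j}_{L^2}$. For each $j$, the triangle inequality gives $K_+\le K_{j'}+K_{j''}$, where $j',j''$ are the other two indices. Also $K\le\nu^{-1/2}d^{1/2}$. Hence
\begin{equation}\label{eq:tri}
\int_0^T\!\!\iint\Lambda^{-2}K_+|F_1F_2F_3|\lesssim\nu^{-\frac12}\norm{F_j}_{L^2_tL^2}\norm{F_{j'}}_{X_0}\norm{F_{j''}}_{X_0}.
\end{equation}
Part (a) follows on taking $F_j=d^{1/2}f_j$, or $F_3=M^{1/2}f_3$.

For (b), split each $f_j$ by Lemma \ref{lem:split}, using that lemma with $M=0$ for $j=1,2$. Consider a term containing some $f_j^\sharp$. We have $|\Phi n|\varrho_*M'^{-1/2}\la\vartheta K_+$, so \eqref{eq:tri} applies with that factor in $L^2_tL^2$.

It remains to treat $P=f_1^\flat f_2^\flat\overline{f_3^\flat}$. We write $\Phi P=-i\de_tP+i(\de_tP-i\Phi P)$ and integrate the first term by parts. There are three kinds of terms.
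\begin{itemize}
\item The boundary terms are controlled since $M'\gtrsim\nu K_+^2$, which gives $|n|\la\vartheta\nu^{-1/2}$.
\item The terms $M'f_j^\sharp$ from \eqref{eq:flat} are estimated as in the previous paragraph.
\item By \eqref{eq:D} and \eqref{eq:flat}, all other terms have symbols $\la|\de_tn|+D^2|n|$. This is $\la\vartheta K_+D$ because $D^2\lesssim M'$, so they are estimated as in (a).
\end{itemize}

For (c), use (a) on $\{|\Phi|\le D^2\}$. On the complement, decompose according to the value of $M'$, which is at least $M$ since $D^2\geq M$. There are $O(L)$ pieces, and on each of them $|\Phi|\approx M'$. Apply (b) with $n=m/\Phi$.
\end{proof}

\subsection{The interaction coefficients}\label{sec:coeff}
Let
\[
\Xi=(\zeta,l),\qquad\Xi^\perp=(-l,\zeta),\qquad e=\zeta/\kappa,\qquad W=\zeta_1l_3-l_1\zeta_3 .
\]
Then $W=\Xi_1^\perp\cdot\Xi_2=\Xi_3^\perp\cdot\Xi_2$, and $|W|\le K_jK_{j'}$ for any $j\neq j'$. We also introduce $\Pi=\beta N^2q/(\omega^2K^2)$, so that $|\Pi|\lesssim|Z^0|/K$.

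\begin{lemma}\label{lem:coeff}
The symbols $m$ have the following properties.
\begin{enumerate}
\item In all cases $|m|\lesssim\Lambda K_+$ and $|\de_tm|\lesssim\lambda_+\Lambda K_+$.
\item If $\mu_1=0$, then $|m|\lesssim\lambda_+\Lambda K_+$.
\item If $\mu_1,\mu_2\neq0$ and $\mu_3=0$, then after symmetrization in the two inputs
\[
m=\Phi n+O(\lambda_+\Lambda K_+),\qquad|n|\lesssim\Lambda K_+,\qquad|\de_tn|\lesssim\lambda_+\Lambda K_+ .
\]
\item If $\mu_1=\mu_3=\mu\neq0$ and $\mu_2=0$, then $|m|\lesssim\rho_2$ and $|\de_tm|\lesssim\lambda_+\rho_2$. Moreover
\begin{equation}\label{eq:scat}
m\,Z^0(\xi_2)=\frac{i\mu\,e_1e_3W^2}{2\omega_3K_1K_3}\,\Pi(\xi_2)+O(\lambda_+K_+)Z^0(\xi_2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol $m$ is the $Z^{\mu_3}$-coordinate at $\xi_3$ of the projection of
\[
F=(F^1,F^2,F^3,F^\theta)=-i\big(U(\xi_1)\cdot(k_2,\zeta_2,l_2)\big)V(\xi_2),
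\]
where $V(\xi_j)$ is given by \eqref{eq:inv} with $Z^{\mu_j}=1$ and the other coordinates zero. The Leray projection does not change $b$ and $q$, and
\[
a(F)=\frac1K\Big(\kappa F^3-\frac l\kappa(kF^1+\zeta F^2)\Big).
\]

Call a function \emph{slow} if it is bounded and its time derivative is $O(\lambda_+)$. The functions $k/\kappa$, $e$, $\kappa/K$, $l/K$, $\varpi$ and $\omega^{\pm1}$ are slow, and $K,\varpi$ have logarithmic derivatives $O(\lambda)$. By \eqref{eq:inv}, all components of $V(\xi_j)$ are slow, and $U^1,U^2$ are $\varpi_j$ times a slow function. The coefficients of $F$ in $Z^{\mu_3}(F)$ are slow, except for that of $F^1$ in $Z^0(F)$, which is $\varpi_3^{-1}$ times a slow function. So
\begin{equation}\label{eq:form}
m=K_2\cdot\text{slow}+K_2\frac{\varpi_2}{\varpi_3}\cdot\text{slow},
\end{equation}
and the second term is present only if $\mu_3=0$. Since $\jb{k_2,l_2}\lesssim\Lambda\jb{k_3,l_3}$, we have $K_2\varpi_2/\varpi_3\lesssim\Lambda K_+$. This proves (1).

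If $\mu_1=0$, then $U(\xi_1)$ is a bounded multiple of $(\zeta_1,-k_1,0)/K_1$. Its product with $(k_2,\zeta_2,l_2)$ is $O(\lambda_+K_2)$, which gives (2).

For (3) and (4) we discard terms with a factor $\lambda$. Put
\[
\mathbf u=(U^2,U^3),\qquad\chi=(U^1/\gamma,-\Theta/N),\qquad A=\operatorname{diag}(B,N^2),
\]
and define $F_{\mathbf u},F_\chi$ from $F$ in the same way. Note that $e\zeta=\kappa(1-\lambda^2)$. By \eqref{eq:inv}, a unit wave of sign $\mu$ has
\begin{equation}\label{eq:wave}
\mathbf u=\mathbf p+O(\lambda),\qquad\chi=\frac{\mathbf p}{i\mu\omega}+\big(O(\lambda\varpi),O(\lambda)\big),\qquad\mathbf p:=\frac{e\,\Xi^\perp}{\sqrt2K}.
\end{equation}
A unit geostrophic mode has $\mathbf u=O(\lambda)$ and $A\chi=i\Pi\,\Xi$. For the output,
\begin{equation}\label{eq:out}
a(F)=\frac{e\,\Xi^\perp\!\cdot F_{\mathbf u}}K+O(\lambda|F|),\quad
b(F)=-\frac{e\,\Xi^\perp\!\cdot AF_\chi}{\omega K}+O(\lambda|F|),\quad
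q(F)=ikF^2-i\gamma\,\Xi\cdot F_\chi .
\end{equation}
If $\mu_1\neq0$, the advection factor is $\mathbf p_1\cdot\Xi_2+O(\lambda_+K_2)$.

In case (3), the term $ik_3F^2$ contributes $O(|k_3|\rho_2/\rho_3)=O(\lambda_+\Lambda K_+)$ to $m$. By \eqref{eq:form}, the errors in \eqref{eq:wave} and in the advection factor contribute the same amount. Up to these errors,
\[
m=\frac{n_0}{\mu_2\omega_2},\qquad n_0=\frac{i\gamma}{\rho_3}(\mathbf p_1\cdot\Xi_2)(\mathbf p_2\cdot\Xi_3).
\]
The function $n_0$ has the form \eqref{eq:form}. It is symmetric in the inputs because $\mathbf p_2\cdot\Xi_3=\mathbf p_2\cdot\Xi_1$. Symmetrization therefore gives $\Phi n_0/(2\mu_1\mu_2\omega_1\omega_2)$, as claimed.

In case (4), $V(\xi_2)$ is $\varpi_2$ times a slow function, so $m$ is $\rho_2$ times a slow function. Up to $O(\lambda_+K_+)$ we have $F_{\mathbf u}=0$ and $AF_\chi=(\mathbf p_1\cdot\Xi_2)\Pi_2\,\Xi_2$. Inserting this in \eqref{eq:out} and in $Z^\mu=(a-i\mu b)/\sqrt2$ gives \eqref{eq:scat}.
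\end{proof}

\subsection{Non-resonant interactions}\label{sec:nonres}
By \eqref{eq:D} and Lemma \ref{lem:crit}(a), every symbol of size $O(\lambda_+\Lambda K_+)$ is admissible. This covers $\tilde m$, the case $\mu_1=0$, and the error terms in Lemma \ref{lem:coeff}.

Suppose next that $m=\Phi n$ with $|n|\la K_+$ and $|\de_tn|\la\lambda_+K_+$. Fix a smooth cut-off $0\le\varphi\le1$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Then $(1-\varphi(D^2))m$ satisfies (a). The symbol $\varphi(D^2)m$ satisfies (b) with $M'=1$, for which $\varrho_*\le2$. So $m$ is admissible.

This applies to case (3) of Lemma \ref{lem:coeff}. With $n=m/\Phi$, it also applies whenever $|\Phi|\gtrsim1$. By \eqref{eq:window}, three waves always have
\[
|\Phi|\ge2\omega_--\omega_+>0 .
\]
If $\mu_1\neq0$ and $\mu_2=0$, then $|\Phi|\geq\omega_-$ unless $\mu_3=\mu_1$. Hence only case (4) of Lemma \ref{lem:coeff} is left. For the rest of this section $m$ denotes that symbol. Since $N\neq\alpha$,
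\begin{equation}\label{eq:Phi}
|\Phi|=|\omega_1-\omega_3|\approx|r_1^2-r_3^2| .
\end{equation}
The main term in \eqref{eq:scat} corresponds to a symbol bounded by a multiple of
\begin{equation}\label{eq:main}
\frac{W^2}{K_1K_2K_3}\le\min(K_1,K_2).
\end{equation}

\subsection{Scattering with nonzero modes}\label{sec:neq}

\begin{lemma}\label{lem:neq}
The restriction of $m$ to $\{(k_1,k_2)\neq0\}$ is admissible.
\end{lemma}

\begin{proof}
On this set $1\la K_+D$ by \eqref{eq:D}. If $\Lambda=\jb{\xi_2}$, then $|m|\lesssim\rho_2\lesssim\Lambda$. If $\Lambda=\jb{\xi_1}$ and $k_1=0$, then $|m|\lesssim\Lambda+\lambda_+K_+$ by \eqref{eq:scat} and \eqref{eq:main}. In both cases Lemma \ref{lem:crit}(a) applies.

Now let $\Lambda=\jb{\xi_1}$ and $k_1\neq0$. Then $r_1\le\Lambda/K_1\le\Lambda\lambda_1$, so that
\[
\tilde D^2:=D^2+8r_1^2\la D^2 .
\]
Moreover
\begin{equation}\label{eq:rho2}
\rho_2\la1+|k_3|+|l_3|\la K_+(D+r_3).
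\end{equation}
Let $\psi\geq0$ be smooth, supported in $[\frac12,2]$, with $\sum_{n\in\ZZ}\psi(2^n\cdot)=1$ on $(0,\infty)$. For $M'\in\fM$ put
\[
n_{M'}=\frac m\Phi\,\psi\Big(\frac{r_3^2}{M'}\Big)\varphi\Big(\frac{\tilde D^2}{M'}\Big).
\]
The remainder $m-\Phi\sum_{M'}n_{M'}$ is supported where $r_3\lesssim\tilde D$. By \eqref{eq:rho2} it satisfies (a).

On the support of $n_{M'}$ we have $M\le D^2\le M'$ and $r_1^2\le r_3^2/4$. Hence $|\Phi|\approx M'$ by \eqref{eq:Phi}. Since $|\de_tr_j^2|\lesssim\lambda_jr_j^2$, we also have $|\de_t\Phi|\lesssim\lambda_+M'$. Lemma \ref{lem:coeff}(4) and \eqref{eq:rho2} give
\[
|n_{M'}|\la K_+M'^{-\frac12},\qquad|\de_tn_{M'}|\la\lambda_+K_+M'^{-\frac12}\la K_+D .
\]
Finally we check that $\varrho_*\lesssim1$. The inputs have no loss, because $k_1\neq0$ and $\mu_2=0$. For the output, $l_3\neq0$ on the support, so $M'\approx r_3^2\ge K_3^{-2}$. Thus (b) applies to each of the $O(L)$ symbols $\Phi n_{M'}$.
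\end{proof}

\subsection{Scattering of zero modes}\label{sec:zero}
Let $k_1=k_2=0$. Then \eqref{eq:scat} is exact, and $m$ is independent of time. With $W_+=\eta_1l_3+l_1\eta_3$, formulas \eqref{eq:Phi} and \eqref{eq:main} become
\begin{equation}\label{eq:zero}
|\Phi|\approx\frac{|W|\,|W_+|}{K_1^2K_3^2},\qquad|m|\lesssim\frac{W^2}{K_1K_2K_3}\le\Lambda .
\end{equation}
The resonance $W=0$ is compensated by the vanishing of $m$. The resonance $W_+=0$ is not. It lies in the set
\[
\Gamma=\{|W_+|<|W|/2\},
\]
on which $l_1,l_3\neq0$, $|\eta_1l_3|\approx|l_1\eta_3|\approx|W|$ and $R_1\approx R_3$. Here we use dispersion.

\begin{lemma}\label{lem:disp}
The restriction of $m$ to a time-independent subset of $\Gamma$ on which $R_3^{1/2}\la\vartheta$ is admissible.
\end{lemma}

\begin{proof}
We treat separately the regions $\jb{\xi_2}\le\jb{\xi_1}$ and $\jb{\xi_1}<\jb{\xi_2}$. Set $(j,j')=(1,3)$ in the first and $(j,j')=(3,1)$ in the second. In both, $K_+\la K_j$. We place $f_j$ in $L^2_t$ and prove a bilinear estimate for $f_2$ and $f_{j'}$.

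If $j'=3$ and $M>0$, let $\tilde f=f_{j'}$. Otherwise let $\tilde f=R^{-1/2}f_{j'}$, and note that then $R_{j'}\la1$ on the region considered. In either case $\tilde f$ obeys the bounds of Lemma \ref{lem:split} without the factor $\varrho_M\varrho_{M'}^{-1}$. We restrict $\tilde f$ to $l\neq0$. Let $P(t,\xi_2,\xi_{j'})$ be the product of $\mathbf 1_{[0,T]}(t)f_2(t,\xi_2)$ with $\e^{-i\mu\omega t}\tilde f(t,\xi_{j'})$, the second factor being conjugated if $j'=3$.

\emph{Step 1: time regularity of $P$.} Let $\widehat P$ be the Fourier transform in time, and let $\phi(\tau)=\min(|\tau|+\nu,1)$. We claim that
\begin{equation}\label{eq:P}
\iiint\phi(\tau)|\widehat P|^2\,\dd\tau\,\dd\xi_2\,\dd\xi_{j'}\lesssim L\,\cE^4 .
\end{equation}
Given $M'\in\fM$, each of the two factors of $P$ can be written on $[0,T]$ as $G+H$ with
\[
\norm G_{L^\infty_tL^2}+\norm H_{L^\infty_tL^2}+M'^{\frac12}\norm H_{L^2_tL^2}+M'^{-\frac12}\norm{\de_tG}_{L^2_tL^2}\lesssim\cE .
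\]
Indeed, the damping rate of the factor is $\nu K^2$, or $\nu K^2+M$ in the case of $f_3$. At frequencies where this rate is at least $M'$ we take $G=0$. At the others we use Lemma \ref{lem:split}.

The products containing an $H$ have $L^2$ norm $\lesssim M'^{-1/2}\cE^2$. In the product of the two $G$'s we integrate by parts in time. Its derivative has $L^2$ norm $\lesssim M'^{1/2}\cE^2$, and its values at $t=0,T$ have norm $\lesssim\cE^2$. Altogether
\[
\iiint_{|\tau|\ge M'}|\widehat P|^2\lesssim M'^{-1}\cE^4 .
\]
Also $\norm P_{L^2}^2\lesssim\nu^{-1}\cE^4$, since $K_{j'}\ge1$. Summing over $M'\in\fM$ proves \eqref{eq:P}.

\emph{Step 2: transversality.} The form $\cT$ is the pairing of $f_j$ with
\[
S(t,\xi_j)=\int\mathfrak m\,\e^{\pm i\omega(\xi_{j'})t}P\,\dd\xi_{j'} ,
\]
where $\mathfrak m$ is supported in the region considered and $|\mathfrak m|\la\Lambda^{-s}|m|/\vartheta$. On $\Gamma$ the group velocity satisfies
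\[
|\de_\eta\omega(\xi_{j'})|\approx\frac{|\eta_{j'}|\,l_{j'}^2}{K_{j'}^4}\approx\frac{|W|\,|l_j|}{K_1^2K_3^2}.
\]
We use \eqref{eq:zero} together with $|W|\le K_2K_j$ and $|W|\le\Lambda K_+$. This gives
\[
\frac{|m|^2}{|\de_\eta\omega(\xi_{j'})|}\lesssim\frac{|W|^3}{K_2^2|l_j|}\le K_j^2\frac{\Lambda K_+}{|l_j|}\la K_j^2R_3\la K_j^2\vartheta^2 .
\]
For fixed $l_{j'}\neq0$, the function $\omega$ is monotone in $|\eta_{j'}|$ and has bounded range. We may thus take $\omega$ as the variable of integration, and the integral of $1/\phi$ over an interval of bounded length is $O(L)$. The sum over $l_{j'}$ converges thanks to the factor $\Lambda^{-2s}$, because $|l_2|\le\Lambda$ in the first region and $|l_1|\le\Lambda$ in the second. Therefore
\[
\sup_{\tau,\xi_j}\ K_j^{-2}\int\frac{|\mathfrak m|^2}{\phi(\tau\mp\omega(\xi_{j'}))}\,\dd\xi_{j'}\lesssim L^c .
\]
Now $\widehat S(\tau,\xi_j)=\int\mathfrak m\,\widehat P(\tau\mp\omega(\xi_{j'}))\,\dd\xi_{j'}$. Cauchy--Schwarz, Plancherel and \eqref{eq:P} give $\norm{K_j^{-1}S}_{L^2_tL^2}\lesssim L^c\cE^2$. Since $\norm{K_jf_j}_{L^2_tL^2}\lesssim\nu^{-1/2}\cE$, the lemma follows.
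\end{proof}

\begin{lemma}\label{lem:zero}
The restriction of $m$ to $\{k_1=k_2=0\}$ is admissible.
\end{lemma}

\begin{proof}
\emph{Step 1: sets on which $R_3^{1/2}\la\vartheta$.} Inside $\Gamma$ we use Lemma \ref{lem:disp}. Outside $\Gamma$, \eqref{eq:zero} gives
\[
|m|\lesssim\frac{|W|}{K_2}\cdot\frac{|W|}{K_1K_3}\lesssim K_+|\Phi|^{\frac12}.
\]
Since $R_1\la R_3$, we have $\varrho_*\la R_3^{1/2}\la\vartheta$. So Lemma \ref{lem:crit}(c) applies.

\emph{Step 2: the case $M>0$.} Where $\vartheta=1+R_3^{1/2}$ we use Step 1. Elsewhere $\vartheta\ge M^{-1/2}\jb{\xi_3}^{-1}$. Then $|m|\lesssim\Lambda\la\vartheta K_+M^{1/2}\le\vartheta K_+D$, and (a) applies.

\emph{Step 3: the case $M=0$, with $|l_1|=|l_3|$.} Now $\vartheta=1$, and $f_1,f_3$ are the same function. Consider
\[
\fB=\{|l_1|=|l_3|\neq0,\ \jb{\xi_2}\le\min(K_1,K_3)\}.
\]
This set is invariant under $(\xi_1,\xi_2,\xi_3)\mapsto(\xi_3,-\xi_2,\xi_1)$, and $K_1\approx K_3\approx K_+$ on it. Let $\Upsilon=\jb\xi^{2s}/\omega$. By \eqref{eq:scat}, the integrand of $\cT$ is
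\[
i\,\Upsilon_3\,\frac{\mu e_1e_3W^2}{2K_1K_3}\,\Pi(\xi_3-\xi_1)Z^\mu(\xi_1)\overline{Z^\mu(\xi_3)} .
\]
The fraction is real and symmetric in $\xi_1,\xi_3$, and $\Pi(-\xi)=\overline{\Pi(\xi)}$. Exchanging $\xi_1$ and $\xi_3$ shows that in $\re\cT$ we may replace $m$ on $\fB$ by
\[
m'=m\,\frac{\Upsilon_3-\Upsilon_1}{2\Upsilon_3}.
\]
At fixed $l^2$, both $\Upsilon$ and $\omega$ are functions of $\eta^2$. We find
\[
\frac{|\Upsilon_3-\Upsilon_1|}{\Upsilon_3}\lesssim\frac{|\eta_3^2-\eta_1^2|}{K_+^2},\qquad|\Phi|\approx\frac{l_1^2\,|\eta_3^2-\eta_1^2|}{K_+^4}.
\]
Let $M'$ be as in (c) and put $X=K_+M'^{1/2}$. Then $|m'|\lesssim\Lambda\min(1,X^2)$ and $\varrho_*\lesssim1+X^{-1}$. Hence $\varrho_*|m'|\lesssim\Lambda X$, and (c) applies.

\emph{Step 4: the case $M=0$, outside $\fB$.} Let $C_1$ be a large constant. Where $R_3\le C_1\Lambda^2$ we use Step 1. Suppose that $R_3>C_1\Lambda^2$. We may assume $(l_1,l_3)\neq0$, since otherwise $m=0$. We claim that
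\begin{equation}\label{eq:gap}
|\Phi|\gtrsim K_3^{-2}.
\end{equation}
There are three cases, in each of which we use \eqref{eq:Phi}.
\begin{itemize}
\item If $\Lambda=\jb{\xi_1}$ and $l_1=0$, then $|\Phi|\approx r_3^2\ge K_3^{-2}$.
\item If $\Lambda=\jb{\xi_1}$ and $l_1\neq0$, then $r_1\ge\Lambda^{-1}\ge2r_3$, so $|\Phi|\gtrsim\Lambda^{-2}\geq K_3^{-2}$.
\item If $\Lambda=\jb{\xi_2}$, then $K_1\approx K_3\gg\Lambda$, and $|l_1|\neq|l_3|$ because we are outside $\fB$. Hence $|r_1-r_3|\ge K_1^{-1}(1-r_3\Lambda)\ge(2K_1)^{-1}$, and $|\Phi|\gtrsim|r_1-r_3|^2\gtrsim K_3^{-2}$.
\end{itemize}
By \eqref{eq:gap} and \eqref{eq:loss}, the output has loss $O(1)$. The wave input has loss $O(1)$ if $\Lambda=\jb{\xi_2}$, and $O(\Lambda^{1/2})$ otherwise. Thus $\varrho_*|m|\la1\lesssim K_+|\Phi|^{1/2}$, and (c) applies.
\end{proof}

Section \ref{sec:nonres} and Lemmas \ref{lem:neq} and \ref{lem:zero} show that every symbol in \eqref{eq:energy} is admissible. This proves Theorem \ref{thm:boot}, and with it Theorem \ref{thm:main}.

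\section{Norm inflation}\label{sec:infl}

We send a long wave packet through a geostrophic mode of the same length. The geostrophic mode converts it into a wave with the same frequency and a much shorter wavelength.

\begin{proof}[Proof of Theorem \ref{thm:infl}]
We may assume that $s$ is an integer. For $x$-independent solutions, let $\mathbf v=(\mathbf u,\chi)$ and $A$ be as in Section \ref{sec:coeff}. Then \eqref{eq:pert} is the following system in $X=(y,z)\in\RR\times\TT$:
\begin{equation}\label{eq:2d}
\de_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p+A\chi=\nu\Delta\mathbf u,\qquad
\de_t\chi+\mathbf u\cdot\nabla\chi-\mathbf u=\nu\Delta\chi,\qquad\nabla\cdot\mathbf u=0 .
\end{equation}
The linear coupling is skew-symmetric for the energy $\int|\mathbf u|^2+A\chi\cdot\chi$. As for the $2d$ Navier--Stokes equations, smooth data therefore give global smooth solutions.

\emph{Step 1: a resonant triad.} Since $N\neq\alpha$, the frequency $\omega$ is a strictly monotone function of $|\eta/l|$. Fix $\eta_0>0$ such that $\omega_0:=\omega(\eta_0,1)$ satisfies $2\omega_0>\omega_+$. For an integer $n\ge3$ let
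\[
\Xi_1=(\eta_0,1),\qquad\Xi_3=(-n\eta_0,n),\qquad\Xi_2=\Xi_3-\Xi_1 .
\]
Then $\omega(\Xi_3)=\omega_0$ and $W=2n\eta_0\neq0$. For $j=1,3$, let $\mathbf r_j$ be the value of $\mathbf v$ for the unit wave $Z^+=1$ at $\Xi_j$. By \eqref{eq:wave}, $|\mathbf r_j|\approx1$ uniformly in $n$. Let $\mathbf r_2=(0,in^{-s-1}A^{-1}\Xi_2)$, which is the geostrophic mode at $\Xi_2$ with $\Pi=n^{-s-1}$. Fix $f\in C_c^\infty(-1,1)$ with $f\geq0$ and $\max f=1$. Set
\[
\mathbf v_0=2\re\Big[A_1\e^{i(\Xi_1\cdot X+\omega_0t)}\mathbf r_1+A_3\e^{i(\Xi_3\cdot X+\omega_0t)}\mathbf r_3+f(Y)\e^{i\Xi_2\cdot X}\mathbf r_2\Big],
\]
where $A_j=A_j(\tau,Y)$, and $\tau,Y$ are for now parameters. Together with a suitable pressure, $\mathbf v_0$ solves the inviscid linearization of \eqref{eq:2d}.

A plane wave does not advect itself or its conjugate, and the geostrophic mode has $\mathbf u=0$. Up to conjugation, the quadratic term $\mathbf u_0\cdot\nabla\mathbf v_0$ therefore contains only the following pairs of wave vector and time frequency.
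\begin{itemize}
\item $(\Xi_1+\Xi_3,2\omega_0)$. This is not resonant, since $2\omega_0>\omega_+$.
\item $(\Xi_1-\Xi_2,\omega_0)$ and $(\Xi_3+\Xi_2,\omega_0)$. These are not resonant, since their slopes $|\eta/l|$ are $\eta_0\frac{n+2}{n-2}$ and $\eta_0\frac{2n+1}{2n-1}$.
\item $(\Xi_2,0)$. Only the $Z^0$-component is resonant. It vanishes by Lemma \ref{lem:coeff}(3), as $\Phi=0$ and $\lambda_+=0$. That lemma does not use \eqref{eq:window}.
\item $(\Xi_1,\omega_0)$ and $(\Xi_3,\omega_0)$. Only the $Z^+$-components are resonant, and they are given by \eqref{eq:scat}.
\end{itemize}
The resonant terms are cancelled if
\[
\de_\tau A_3=i\kappa_0fA_1,\qquad\de_\tau A_1=i\kappa_0fA_3,\qquad\kappa_0=\frac{e_1e_3W^2n^{-s-1}}{2\omega_0K_1K_3}\neq0 .
\]
We take $A_1=f\cos(\kappa_0f\tau)$ and $A_3=if\sin(\kappa_0f\tau)$. All other terms are non-resonant. Inverting the linear operator on each of them gives a corrector $\mathbf v_1$. It is a finite sum of plane waves with nonzero wave vectors, whose coefficients are smooth in $(\tau,Y)$ and supported in $|Y|\le1$.

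\emph{Step 2: the approximate solution.} Let $0<\delta\le1\le\ell$. We evaluate $\delta\mathbf v_0+\delta^2\mathbf v_1$, and the corresponding pressure, at $\tau=\delta t$ and $Y=y/\ell$. To restore incompressibility, we replace each velocity harmonic $c\,\Xi^\perp\e^{i\Xi\cdot X}$ by $-i\nabla^\perp(c\,\e^{i\Xi\cdot X})$, where $\nabla^\perp=(-\de_z,\de_y)$. This changes the function by $O_n(\delta/\ell)$. Call the result $\mathbf v_{\rm app}$.

Let $t_*=\pi/(2|\kappa_0|\delta)$. On $[0,t_*]$ we have $\norm{\nabla\mathbf v_{\rm app}}_{L^\infty}\le C_n\delta$. Moreover, $\mathbf v_{\rm app}$ solves \eqref{eq:2d} up to a residual that is supported in $|y|\le\ell$ and bounded by $C_n(\delta/\ell+\delta^3+\nu\delta)$.

Let $\mathbf v$ be the exact solution with $\mathbf v(0)=\mathbf v_{\rm app}(0)$. The energy estimate for the difference gives
\begin{equation}\label{eq:err}
\norm{(\mathbf v-\mathbf v_{\rm app})(t_*)}_{L^2}\le C_n\,\delta\ell^{\frac12}\Big(\frac1{\delta\ell}+\delta+\frac\nu\delta\Big).
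\end{equation}
Here the Gr\"onwall factor depends only on $n$, because $\delta t_*$ does.

\emph{Step 3: choice of parameters.} We have $A_3(0,\cdot)=0$ and $|\mathbf r_2|\lesssim n^{-s}$. So there is $C_2$, independent of $n$, such that
\[
\norm{(u,\theta)(0)}_{H^s}\le C_2\delta\ell^{\frac12}
\]
once $\delta+\ell^{-1}$ is small in terms of $n$. At time $t_*$ we have $|A_3|=f\sin(\pi f/2)$. Suppose that the bracket in \eqref{eq:err} is also small in terms of $n$. Then the part of $(u,\theta)(t_*)$ with vertical wave number $\pm n$ has $L^2$ norm at least $c_2\delta\ell^{1/2}$, with $c_2>0$ independent of $n$. Therefore
\[
\norm{\de_z(u,\theta)(t_*)}_{L^2}\ge c_2n\,\delta\ell^{\frac12}.
\]
We first fix $n\ge\max(3,JC_2/c_2)$, and then a number $I\geq1$ that is large in terms of $n$. Given $\eps$, choose
\[
\delta=\frac{\eps^2}{C_2^2I},\qquad\ell=\frac I\delta,
\]
so that $C_2\delta\ell^{1/2}=\eps$. The three terms in the bracket are $1/I$, $\eps^2/(C_2^2I)$ and $C_2^2I\nu/\eps^2$. They, and $\ell^{-1}$, are as small as required if $\eps\le\eps_J$ and $\eps\ge C_J\nu^{1/2}$. This completes the proof.
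\end{proof}

\end{document}
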